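# Rational Catalan numbers for spetsial reflection groups by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Miller's formula for the canonical trace of a power of a Coxeter element in a spetsial Hecke algebra. Up to normalization, the trace is a value of a polynomial with constant term 1 and degree at most the rank. We find its roots by Lagrange interpolation for the infinite families and by counting degrees for the exceptional groups. No Fourier transform is used, so the conjecture that Miller assumes for $G(m,m,n)$ is not needed.

## 1. Introduction

Let $W\subset \mathrm{GL}(V)$ be an irreducible spetsial complex reflection group of rank $n$. Thus $W$ is $\mathfrak S_{n+1}$, an irreducible $G(m,1,n)$ or $G(m,m,n)$ with $m\ge2$, or one of the eighteen exceptional groups listed in §4. Let $d_1\le\dots\le d_n=h$ be its degrees. Put $e_i=d_i-1$, $\zeta=\exp(2\pi\sqrt{-1}/h)$ and $[k]=(1-q^k)/(1-q)$.

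The spetsial Hecke algebra $\mathcal H$ is the quotient of the group algebra of the braid group over $\mathbb C[q^{\pm1}]$ by the relations
$$(T_\sigma-q)(1+T_\sigma+\dots+T_\sigma^{e-1})=0,$$
where $T_\sigma$ is a braid reflection lifting a distinguished reflection $\sigma$ of order $e$. Let $\boldsymbol\pi$ be the full twist, and let $\tau:\mathcal H\to\mathbb C[q^{\pm1}]$ be the canonical symmetrizing trace of [BMM1]. The existence of $\tau$ is needed to state the theorem. It is assumed in [Mil] and has since been proved in the preprint [CCPP].

**Theorem.** *Let $c\in W$ be $\zeta$-regular, and let $\mathbf c$ be a lift of $c$ to the braid group with $\mathbf c^h=\boldsymbol\pi$. Let $p$ be any integer coprime to $h$, and put $r_i=pe_i \bmod h$, so that $0<r_i<h$. Then*
$$\tau(T_{\mathbf c}^{-p})=q^{-np}(1-q)^n\operatorname{Cat}_p(W;q),\qquad\text{where}\quad \operatorname{Cat}_p(W;q)=\prod_{i=1}^n\frac{[p+r_i]}{[d_i]}.$$

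**Previous proofs.** The theorem is due to Galashin, Lam, Trinh and Williams [GLTW] for real groups, and to Miller [Mil] for spetsial groups. Their method has three main ingredients:

1. the symmetry of Lusztig's Fourier transform and of its analogues;
2. the values of all generic degrees at primitive $h$-th roots of unity;
3. the exponents of the Galois twists of $V$.

In [Mil], the first is conjectural for $G(m,m,n)$, the second takes several pages of calculation for the infinite families, and the exceptional groups are checked by computer. Michel [Mic] obtained closely related identities, also through the Fourier transform. I know of no earlier proof for all $W$ by another method. The recent paper [DW] quotes [GLTW] for the real case.

**What is new.** The proof below uses none of these three ingredients, no lemma of [Mil], and no new machine computation. In particular, it removes the Fourier transform conjecture from the case $G(m,m,n)$. For the exceptional groups, the only data needed beyond the general facts of §2 are the degrees and the orders of the reflections. The proof is not case-free: it uses the Shephard–Todd list, and the background facts rest partly on the classification.

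Lemma 1 adapts Douvropoulos's proof [Do] of the Chapuy–Stump formula. Sums over hooks like those in §5 appear in [Jo] and [CS].

## 2. Background

Let $N=\sum e_i$ be the number of reflections, and let $P=\prod[d_i]$. Then $\deg P=N$, $P(0)=1$ and $P(1)=|W|$.

The central element $\Omega=\sum_\sigma(1-\sigma)$, summed over all reflections, acts in each $\chi\in\operatorname{Irr}W$ by a scalar $h_\chi$. Let $W_H$ be the pointwise stabilizer of a reflecting hyperplane $H$, and let $\epsilon_H$ be the orthogonal projection onto the $W_H$-invariants. Then $\Omega=\sum_H|W_H|(1-\epsilon_H)$. Since $W$ is well-generated, $\sum_H|W_H|=nh$. Hence
$$0\le h_\chi\le nh,\qquad\text{and $h_\chi=0$ only for the trivial character.}\tag{1}$$

We use three standard facts.

**(A) Regular elements** [Sp, Theorems 3.4 and 4.2]. Let $\xi$ be a root of unity of order $d$. The maximal spaces among the $\xi$-eigenspaces of elements of $W$ form one $W$-orbit and have dimension $\#\{i: d\mid d_i\}$. The $\xi$-regular elements, if there are any, form one conjugacy class and have eigenvalues $\xi^{-e_1},\dots,\xi^{-e_n}$.

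**(B) Characters** [BMM1], [BM, §4], [Ma1]. For a suitable multiple $M$ of $h$, the algebra $\mathcal H$ is split semisimple over $\mathbb C(q^{1/M})$. Its irreducible characters $\chi_q$ specialize at $q^{1/M}=1$ to the irreducible characters $\chi$ of $W$. We have $\tau=\sum_\chi\chi_q/S_\chi$, where the Schur element $S_\chi$ specializes to $|W|/\chi(1)$. The full twist acts in $\chi_q$ by the scalar $q^{nh-h_\chi}$.

It follows that $q^{h_\chi/h-n}T_{\mathbf c}$ acts in $\chi_q$ with finite order. By specialization, it has the same eigenvalues as $c$ has in $\chi$. In particular,
$$\chi_q(T_{\mathbf c}^{\,j})=\chi(c^j)\,q^{j(n-h_\chi/h)}\qquad(j\in\mathbb Z).\tag{2}$$

**(C) Generic degrees.** Each $D_\chi=P/S_\chi$ is a polynomial in $q$, and $D_{\mathrm{triv}}=1$. The valuation $a_\chi$ and the degree $A_\chi$ of $D_\chi$ satisfy
$$a_\chi+A_\chi=h_\chi,\qquad A_\chi\le N.$$

The first assertion is the defining property of spetsial groups [Ma2, §8]. The equality follows from [BMM1, Corollary 6.9]; see also [Mic]. For the exceptional groups, the bound $A_\chi\le N$ can be read from the tables in [BMM2]. In general, $\chi$ has the same $a$ and $A$ as some special character $\psi$ [MR, §5]. This means that the fake degree $R_\psi$ has valuation $a_\psi$. By [Ma1, Theorem 6.5], $q^{h_\psi}R_\psi(q^{-1})$ is again a fake degree, so its degree $h_\psi-a_\psi=A_\chi$ is at most $N$.

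## 3. Reduction to finding roots

Put $w=c^{-p}$. By (A), its eigenvalues are $\zeta^{r_1},\dots,\zeta^{r_n}$. Define
$$\Phi(z)=\sum_{\chi}\chi(w)\,D_\chi(q)\,z^{h_\chi/h},\qquad \Psi(z)=\prod_{i=1}^n(1-q^{r_i}z).$$
Both depend only on the conjugacy class of $w$. A priori, $\Phi$ is a polynomial in $z^{1/h}$. By (2),
$$\Phi(q^b)=q^{nb}\,P\,\tau(T_{\mathbf c}^{-b})\ \in\ P\cdot\mathbb C[q^{\pm1}]\qquad\text{whenever $c^{-b}$ is conjugate to $w$.}\tag{3}$$
Since $\Psi(q^p)=P\,(1-q)^n\operatorname{Cat}_p(W;q)$, the case $b=p$ shows that **it suffices to prove $\Phi=\Psi$.**

**Lemma 1.**

(a) *$\Phi$ is a polynomial in $z$ of degree at most $n$, and $\Phi(0)=1$. Each of its monomials $q^\alpha z^k$ satisfies*
$$0\le\alpha\le N,\qquad 0\le kh-\alpha\le N.\tag{4}$$

(b) *At $q=1$ we have $\Phi(z)=(1-z)^n$.*

(c) *If all reflections have order 2, the coefficient of $z^n$ in $\Phi$ is $(-1)^nq^N$.*

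*Proof.* (a) By (C), $\Phi=\sum_{j\in\mathbb Z} f_j(q)z^{j/h}$ with polynomials $f_j$ of degree at most $N$. Choose $b\equiv p\pmod h$ with $b>hN$. No two of the summands $f_j\,q^{jb/h}$ of $\Phi(q^b)$ share a monomial. By (3), their sum has only integer exponents. As $b$ is coprime to $h$, this forces $f_j=0$ unless $h\mid j$. The other claims follow from (1) and (C).

(b) At $q=z=1$, the derivative $(hz\,\partial_z)^j\Phi$ equals $\sum_\chi\chi(1)\chi(w\Omega^j)$. This is $|W|$ times the coefficient of $w^{-1}$ in $\Omega^j$. It vanishes for $j<n$, because a product of fewer than $n$ reflections fixes a nonzero vector and $w^{-1}$ does not. So $(1-z)^n$ divides $\Phi|_{q=1}$, and (a) gives equality.

(c) Here $nh=2N$, so (4) with $k=n$ forces $\alpha=N$. Now use (b). ∎

Put $\Delta=\Phi-\Psi$. It vanishes at $z=0$ and at $q=1$, and its degree in $z$ is at most $n$. The degree is at most $n-1$ if
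$$\text{all reflections have order 2, and }\ r_1+\dots+r_n=N.\tag{$*$}$$
This gives the following test.

**Criterion.** *We have $\Phi=\Psi$ if $\Phi(q^{-r})=0$ for $n$ distinct numbers $r$ among the $r_i$. If $(*)$ holds, then $n-1$ such numbers suffice.*

## 4. Exceptional and dihedral groups

The table lists the exponents $e_i$. The largest is $h-1$, and those not coprime to $h$ are in bold. For each group the exponents are distinct, so the $r_i$ are distinct and $h$ divides only one degree.

| Group | Exponents | Group | Exponents |
|---|---|---|---|
| $G(m,m,2)$, $m\ge3$ | 1, $m-1$ | $G_{28}=F_4$ | 1, 5, 7, 11 |
| $G_4$ | **3**, 5 | $G_{29}$ | 3, 7, 11, 19 |
| $G_6$ | **3**, 11 | $G_{30}=H_4$ | 1, 11, 19, 29 |
| $G_8$ | 7, 11 | $G_{32}$ | 11, 17, 23, 29 |
| $G_{14}$ | 5, 23 | $G_{33}$ | **3**, 5, **9**, 11, 17 |
| $G_{23}=H_3$ | 1, **5**, 9 | $G_{34}$ | 5, 11, 17, 23, 29, 41 |
| $G_{24}$ | 3, 5, 13 | $G_{35}=E_6$ | 1, **4**, 5, 7, **8**, 11 |
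| $G_{25}$ | 5, **8**, 11 | $G_{36}=E_7$ | 1, 5, 7, **9**, 11, 13, 17 |
| $G_{26}$ | 5, 11, 17 | $G_{37}=E_8$ | 1, 7, 11, 13, 17, 19, 23, 29 |
| $G_{27}$ | **5**, 11, 29 | | |

We use one observation repeatedly. A nonzero Laurent polynomial whose exponents lie in an interval of length $\ell$ has at most $\ell$ roots in $\mathbb C^\times$, counted with multiplicity.

**Lemma 2.** *For these groups, if $e_i$ is coprime to $h$, then $w$ is conjugate to $c^{r_i}$ and $\Phi(q^{-r_i})=0$.*

*Proof.* Put $r=r_i$. The root $\zeta^r$ has order $h$ and is an eigenvalue of both $w$ and $c^r$. By (A), the two eigenspaces are lines in the same $W$-orbit. The second contains a regular vector, hence so does the first. Thus $w$ and $c^r$ are both $\zeta^r$-regular, and so they are conjugate.

By (3) and Lemma 1(b), $\Phi(q^{-r})$ is divisible by $(1-q)P$, which has $N+1$ nonzero roots. Put $\theta=r/h$. By (4), every exponent of $\Phi(q^{-r})$ has the form
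$$\alpha-kr=(1-\theta)\alpha-\theta(kh-\alpha)\ \in\ [-\theta N,\,(1-\theta)N].\tag{5}$$
This interval has length $N$, so $\Phi(q^{-r})=0$. ∎

The Criterion now settles the dihedral groups and the ten exceptional groups with no bold exponent.

It also settles $H_3$, $E_7$ and $G_{27}$. These have one bold exponent and only reflections of order 2, so we need only check that $\sum r_i=N$. In the two real groups the eigenvalues of $w$ are closed under inversion, which gives $\sum r_i=nh/2=N$. In $G_{27}$ the set of $r_i$ is $\{5,11,29\}$, $\{5,17,23\}$, $\{1,19,25\}$ or $\{7,13,25\}$, and each has sum $45=N$.

Five groups remain. Let $I$ index the exponents coprime to $h$, and put $u=|I|$. In each case we will see that $\deg_z\Delta\le u+1$. Lemma 2 then gives
$$\Delta(z)=\delta(q)\,z\prod_{i\in I}(1-q^{r_i}z),\qquad \delta\in\mathbb C[q],\quad\delta(1)=0.\tag{6}$$
In particular, $(1-q)^{u+1}$ divides $\Delta(q^b)$ for every integer $b$. It remains to find one more root of $\Delta$.

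**The groups $G_{25}$, $G_{33}$ and $E_6$.** By the table, every unit modulo $h$ is congruent to some $\pm e_i$. Applying this to $p^{-1}$ shows that some $r_i$ is $1$ or $h-1$. By Lemma 2, $w$ is conjugate to $c^{\pm1}$, so we may assume $p=\pm1$.

For $G_{25}$ we have $u+1=n$. For $G_{33}$ and $E_6$ we have $u+1=n-1$, and $(*)$ holds because $\sum e_i=\sum(h-e_i)=N$. So (6) applies. As $p=\pm1$, the monomials of $\Psi$ satisfy (4). Hence the monomials $q^\alpha z^k$ of $\Delta$ satisfy (4), with $1\le k\le u+1$.

Take $b=1$ if $p=1$, and $b=-h-1$ if $p=-1$. Then $\Psi(q^b)=\prod(1-q^{\pm d_i})$ is nonzero and divisible by $P$. By (3) and (6), $\Delta(q^b)$ is divisible by $(1-q)^{u+1}P$, which has $N+u+1$ nonzero roots. The exponents of $\Delta(q^b)$ are of the form $\alpha+k$ in the first case and $-(kh-\alpha)-k$ in the second. In either case they lie in an interval of length $N+u$. Hence $\Delta(q^b)=0$, and $\delta=0$.

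**The groups $G_4$ and $G_6$.** Here $u+1=n=2$, so (6) applies. Put $r=r_1\equiv3p\pmod h$. The eigenvalues of $c$ are $\zeta^{-3}$ and $\zeta$, and $h$ is 6 or 12. Thus $c^3$ is scalar and $c^4$ is a reflection of order 3. These groups have no reflections of larger order. Therefore
$$w=c^{r}c^{-4p}=c^r\sigma^j,$$
where $c^r$ is central, $\sigma$ is a distinguished reflection of order 3, and $j\in\{1,2\}$.

Let $E=(1+T_\sigma+T_\sigma^2)/[3]$ be the projection onto the $q$-eigenspace of $T_\sigma$, and let $U=T_\sigma(1-E)+E$. Then $U^3=1$ and $U^j=T_\sigma^j+(1-q^j)E$. So $\chi_q(U^j)$ is a constant, and specialization shows that it equals $\chi(\sigma^j)$. Since $c^r$ is central, (B) shows that $T_{\mathbf c}^r$ acts in $\chi_q$ by the scalar $q^{r(n-h_\chi/h)}\chi(c^r)/\chi(1)$. It follows that
$$\Delta(q^{-r})=\Phi(q^{-r})=q^{-nr}P\,\tau(T_{\mathbf c}^rU^j).$$

Now $[3]U^j\in\mathcal H$, and $[3]$ divides $P$. Together with (6), this shows that $\Phi(q^{-r})$ is divisible by $(1-q)^2P/[3]$, which has $N$ nonzero roots. The left endpoint in (5) could occur only for $\alpha=0$ and $kh=N$. This is impossible, since $(h,N)$ is $(6,8)$ or $(12,14)$. So the exponents lie in an interval of length less than $N$. Hence $\Delta(q^{-r})=0$, and $\delta=0$.

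## 5. The infinite families

For a set $X$ of $h$ nonzero elements of a field and $x\in X$, put $L_X(x)=\prod_{y\in X\setminus\{x\}}(1-x/y)$. Lagrange interpolation of the function $x\mapsto x^r$ on $X$, evaluated at $0$, gives
$$\sum_{x\in X}\frac{x^r}{L_X(x)}=0\qquad(0<r<h).\tag{7}$$
We show that the equations required by the Criterion are instances of (7).

### 5.1. Standard formulas

Let $\omega=\exp(2\pi\sqrt{-1}/m)$. The irreducible characters $\chi_\lambda$ of $G(m,1,d)$ are indexed by tuples of partitions $\lambda=(\lambda^0,\dots,\lambda^{m-1})$ of total size $d$. Let $\operatorname{ct}\lambda$ be the sum of the contents $j-i$ of all boxes $(i,j)$. In $\chi_\lambda$, the sum of $1-\sigma$ over the non-diagonal reflections acts by $m\bigl(\binom d2-\operatorname{ct}\lambda\bigr)$. The sum over the diagonal reflections acts by $m(d-|\lambda^0|)$.

The *weight* of a cycle of a monomial matrix is the product of its nonzero entries. The Murnaghan–Nakayama rule expresses a value of $\chi_\lambda$ as a sum over the ways of building $\lambda$ by adding one rim hook for each cycle, in a fixed order. A cycle of length $l$ and weight $\eta$ adds a rim hook of size $l$ to some component $s$, and contributes the factor $(-1)^{\mathrm{ht}}\eta^s$. Here the height $\mathrm{ht}$ is the number of rows minus one.

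The Schur elements of the Ariki–Koike algebra with parameters $q,Q_0,\dots,Q_{m-1}$ are given by [CJ, Theorem 3.2] (see also [GIM]):
$$S_\lambda=\frac{q^{-\nu(\lambda)}}{(1-q)^{d}}\prod_{s,t=0}^{m-1}\ \prod_{(i,j)\in\lambda^s}\Bigl(1-q^{\lambda^s_i-i+(\lambda^t)'_j-j+1}\,Q_s/Q_t\Bigr).\tag{8}$$
Here a prime denotes the conjugate partition, and $\nu(\lambda)=\sum(i-1)\bar\lambda_i$, where $\bar\lambda$ lists all parts of $\lambda$ in decreasing order. If the only nonempty component is $\lambda^s=\mu$, then (8) reads
$$S_\lambda=\Theta_\mu\prod_{t\ne s}\prod_{(i,j)\in\mu}(1-q^{j-i}Q_s/Q_t),\qquad \Theta_\mu=q^{-\nu(\mu)}\prod_{\square\in\mu}[\operatorname{hook}(\square)].\tag{9}$$

Fix $l\ge1$, and put
$$X=\{Q_sq^{-k}:0\le s<m,\ 0\le k<l\},\qquad C=[l]/(1-q)^{l-1}.$$
Let $\lambda(s,k)$ consist of the hook $(l-k,1^k)$ in component $s$. This hook has contents $j-k$ for $0\le j<l$, and
$$\Theta_{(l-k,1^k)}=q^{-\binom{k+1}2}\,[l]\,[k]!\,[l-1-k]!=(-1)^kC\prod_{0\le j<l,\ j\ne k}(1-q^{j-k}).$$
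Therefore
$$S_{\lambda(s,k)}=(-1)^k\,C\,L_X(x),\qquad x=Q_sq^{-k}.\tag{10}$$

### 5.2. The groups $G(m,1,n)$ and $\mathfrak S_{n+1}$

Take $l=n$ for $G(m,1,n)$. Take $m=1$ and $l=n+1$ for $\mathfrak S_{n+1}$. Then $\mathcal H$ is the Ariki–Koike algebra with $Q_0=q$ and $Q_s=\omega^s$ for $s\neq0$, and $|X|=ml=h$.

Up to conjugacy, $c$ is an $l$-cycle of weight $\omega$, with regular eigenvector $(1,\zeta^{-1},\dots,\zeta^{1-l})$. So $w$ is an $l$-cycle of weight $\omega^{-p}$. Its eigenvalues on $V$ show that the $r_i$ are the $n$ distinct integers $r$ with
$$0<r<h,\qquad r\equiv-p\pmod m.\tag{11}$$

Fix such an $r$. Only the characters indexed by the $\lambda(s,k)$ are nonzero on $w$, and their values are $(-1)^k\omega^{rs}$. Since $\operatorname{ct}\lambda(s,k)=\binom l2-kl$, the ratio $h_\chi/h$ is $k$ if $s=0$ and $k+1$ otherwise. In both cases
$$\chi(w)\,q^{-rh_\chi/h}=(-1)^kq^{-r}x^r,\qquad x=Q_sq^{-k}.$$
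By (10) and (7),
$$\Phi(q^{-r})=\frac{P}{q^rC}\sum_{x\in X}\frac{x^r}{L_X(x)}=0.$$
The Criterion gives $\Phi=\Psi$.

### 5.3. The groups $G(m,m,n)$ with $n\ge3$

Take $l=n-1\ge2$, so that $h=ml$, and take $Q_s=\omega^s$ for all $s$. We use the standard Clifford theory for this Ariki–Koike algebra [Ch]. If $\lambda$ is fixed by exactly $g$ cyclic shifts of its components, then $\chi_\lambda$ restricts to a sum of $g$ distinct irreducible characters of $W$. Each has Schur element $gS_\lambda/m$, and each arises precisely from the $m/g$ distinct shifts of $\lambda$. Hence
$$\Phi(z)=P\sum_\lambda\frac{\chi_\lambda(w)}{S_\lambda}\,z^{h_\lambda/h},\qquad h_\lambda=m\Bigl(\tbinom n2-\operatorname{ct}\lambda\Bigr).\tag{12}$$

Up to conjugacy, $c$ has an $l$-cycle of weight $\omega$ and a 1-cycle of weight $\omega^{-1}$, with regular eigenvector $(1,\zeta^{-1},\dots,\zeta^{1-l},0)$. Put $p_0=p\bmod m$. The $r_i$ are the $n-1$ solutions $mj-p_0$ $(1\le j\le l)$ of (11), together with $lp_0$. Their sum is $m\binom n2=N$, so $(*)$ holds. It therefore suffices to prove $\Phi(q^{-r})=0$ for $r$ as in (11).

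Expand (12) by the Murnaghan–Nakayama rule, adding the single box first. A cyclic shift of the components leaves each term unchanged, since the two cycle weights $\omega^{-r}$ and $\omega^r$ have product 1. So we may put the box in component 0 and multiply by $m$.

The rim hook then lies in some component $s$ and has contents $-k,\dots,l-1-k$ for some $k$. The possibilities are:

1. $s\ne0$ and $0\le k<l$. Then $\lambda^0=(1)$, $\lambda^s=(l-k,1^k)$, and $\mathrm{ht}=k$.
2. $s=0$ and $1\le k\le l-2$. Then $\lambda^0=(l-k,2,1^{k-1})$, and $\mathrm{ht}=k$.
3. $s=0$ and $k=-1$ or $k=l$. Then $\lambda^0=(l+1)$ or $(1^{l+1})$, and $\mathrm{ht}=0$ or $l-1$, respectively.

In every case $\operatorname{ct}\lambda=\binom l2-kl$, so $h_\lambda/h=k+1$. The elements $x=\omega^sq^{-k}$ run once through the $h$-element set
$$Y=\bigl(X\setminus\{1,q^{1-l}\}\bigr)\cup\{q,q^{-l}\}.$$
We claim that
$$S_\lambda=(-1)^{\mathrm{ht}}\,m\,C\,L_Y(x).\tag{13}$$
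In cases 1 and 2, by (10), this is equivalent to
$$\frac{S_\lambda}{S_{\lambda(s,k)}}=m\,\frac{(1-x/q)(1-xq^l)}{(1-x)(1-xq^{l-1})}.\tag{14}$$

*Case 1.* In (8), the extra box raises $\nu$ by $k+1$ and contributes the factor $m(1-q/x)/(1-\omega^{-s})$. It also changes the factors with $t=0$ from the first column of the hook, raising each of their exponents $l-k-1,-1,\dots,-k$ by one. The ratio is thus
$$q^{-k-1}\cdot\frac{m(1-q/x)}{1-\omega^{-s}}\cdot\frac{(1-xq^l)(1-\omega^s)}{(1-xq^{l-1})(1-x)},$$
which simplifies to (14).

*Case 2.* The shape has the same contents as the hook, with one extra content 0. In (9) this contributes $\prod_{t\ne0}(1-\omega^{-t})=m$. Comparing hook lengths gives
$$\frac{\Theta_{(l-k,2,1^{k-1})}}{\Theta_{(l-k,1^k)}}=q^{-1}\frac{[k+1]\,[l-k]}{[k]\,[l-k-1]}.$$
This is (14) at $x=q^{-k}$.

*Case 3.* The double product in (9) is $m$ times the product of those factors of $L_Y(x)$ for which $y$ is not a power of $q$. Put $J=\{2,\dots,l+1\}\setminus\{l\}$. The other factors of $L_Y(x)$, multiplied by $C$, give for $x=q$ and $x=q^{-l}$ respectively
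$$C\prod_{j\in J}(1-q^j)=[l+1]!=\Theta_{(l+1)},$$
$$C\prod_{j\in J}(1-q^{-j})=(-1)^{l-1}q^{-\binom{l+1}2}[l+1]!=(-1)^{l-1}\Theta_{(1^{l+1})}.$$

This proves (13). Substituting it into (12) and using (7), we obtain
$$\Phi(q^{-r})=mP\sum_{x\in Y}\frac{\omega^{rs}q^{-r(k+1)}}{m\,C\,L_Y(x)}=\frac{P}{q^rC}\sum_{x\in Y}\frac{x^r}{L_Y(x)}=0.$$
The Criterion gives $\Phi=\Psi$. All irreducible spetsial groups have now been treated, and the Theorem is proved. ∎
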